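\documentclass[a4paper,10pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}

\title{Singular solutions and oscillating bifurcation diagrams
in two dimensions: short proofs for general nonlinearities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study radial solutions of $-\Delta u=f(u)$ in the plane for a general
class of super-exponential nonlinearities. Kikuchi and Kumagai~\cite{KK}
constructed a singular solution with a precise expansion at the origin.
They also showed that, in the supercritical case, the bifurcation curve in
the disc oscillates infinitely often around the parameter of this solution.
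We give short, self-contained proofs of both theorems. For the first, we
take $\log f(u)$ as the independent variable. The equation becomes a
Lotka--Volterra system, and one differential inequality gives both the
solution and its expansion, with a slightly smaller remainder. For the
second, a concavity argument shows that the curve oscillates around the
parameter of \emph{every} radial singular solution, so that no expansion
is needed.
\end{abstract}

\section{Introduction}

This paper concerns radial solutions of the semilinear elliptic equation
\begin{equation}\label{pde}
-\Delta u=f(u)\qquad\text{in }\R^d
\end{equation}
for $d=2$, under the standing hypothesis
\begin{equation}\label{standing}
f\in C^1[0,\infty),\qquad f>0\quad\text{on }[0,\infty).
\end{equation}
To continue solutions past their first zero we set $f(s)=f(0)$ for $s<0$.
A \emph{radial singular solution} is a function $U\in C^2(0,\infty)$ of
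$r=|x|$ which solves \eqref{pde} for $x\neq0$ and tends to $\infty$ as
$r\to0$.

\subsection{Singular solutions in higher dimensions}

For $d\ge3$ there is a well-developed theory for general $f$, organized by
the limit of $ff''/(f')^2$ at infinity. In the Sobolev supercritical range
there is exactly one radial singular solution, and its behavior at the
origin is known; see Miyamoto~\cite{M18} and Miyamoto and Naito~\cite{MN}.
Between the Serrin and Sobolev exponents there are infinitely many, as
shown by Fujishima and Ioku~\cite{FI}.

\subsection{Singular solutions in the plane}

For $d=2$, Fujishima, Ioku, Ruf and Terraneo~\cite{FIRT} built singular
solutions from the explicit solutions of two model equations by a
contraction argument. Their hypotheses cover $f(s)=e^{s^p}$ with $p>1$ and
$f(s)=e^{e^s}$, but they include a rate condition which fails, for
instance, for the triple exponential. Kikuchi and Kumagai~\cite{KK} removed
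that condition. To state their hypotheses, let
\[
g:=\log f,\qquad H:=\frac{g\,g''}{(g')^2}.
\]
Here it is understood that $g$ is $C^2$ and $g'\ne0$ near infinity.
\begin{enumerate}
\item[(G1)] $g(s)>0$ and $\int_s^\infty du/g(u)<\infty$ for large $s$, and
$\lim_{s\to\infty}H(s)=1/q$ for some real number $q\neq 0$.
\item[(G2)] $g$ is $C^5$ near infinity, and
$H^{(k)}=O\big((g'/g)^k\big)$ as $s\to\infty$ for $k=1,2,3$.
\end{enumerate}
Condition (G1) forces $q\ge1$ (Lemma~\ref{lem-g}). Our first aim is a short
proof of the following form of \cite[Theorem 1.1]{KK}.

\begin{theorem}\label{thm-sing}
Let $d=2$ and assume {\rm(G1)} and {\rm(G2)}. Then \eqref{pde} has a radial
singular solution $U_\infty$ such that, with $\rho=-2\log r$,
\begin{equation}\label{asy}
\begin{split}
g(U_\infty(r))={}&\rho-2\log\rho+\log\Big[\frac{g}{g'}(g^{-1}(\rho))\Big]
+\log4-\log q\\
&+\log\big[qH(g^{-1}(\rho))\big]+O\Big(\frac{\log\rho}{\rho}\Big)
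\qquad\text{as }r\to0 .
\end{split}
\end{equation}
Moreover, $U_\infty$ vanishes at exactly one radius $r_0$.
\end{theorem}

\begin{remark}
\begin{enumerate}
\item The remainder in \cite{KK} is $o(\rho^{-1+\e})$ for any given
$\e\in(0,\frac12]$. This follows from \eqref{asy}.
\item The proof in \cite{KK} expands $g$ about a two-term approximate
solution. It then solves an integral equation with an oscillating kernel by
contraction, estimating six nonlinear remainders. We instead regard $\rho$
as a function of $t=g(U)$. The equation turns exactly into the system
\eqref{LV}, in which $g$ enters only through the coefficients, and the
single inequality \eqref{lyap} replaces the fixed point argument.
\item Several ingredients have precedents. The function $\psi\circ g$, with
$\psi$ as in \eqref{coef}, is the function $\mathcal F$ of
\cite[Section 4]{KK} without its last term. There it is traced back to
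McLeod and McLeod~\cite{MM}, and it is used with a Lyapunov function to
bound other singular solutions from below, once $U_\infty$ is known.
Non-autonomous Lotka--Volterra systems were used in \cite{MSV} to construct
singular solutions for power nonlinearities. Our function $V$ is Volterra's
classical first integral, with a variable weight.
\end{enumerate}
\end{remark}

\subsection{The bifurcation diagram in the supercritical case}

We turn to the Dirichlet problem in the unit disc $B_1\subset\R^2$,
\begin{equation}\label{bvp}
-\Delta u=\lambda f(u)\quad\text{in }B_1,\qquad
u=0\quad\text{on }\partial B_1,
\end{equation}
with $\lambda>0$. For $\alpha>0$, let $v(r,\alpha)$ be the regular radial
solution of \eqref{pde} with $v(0,\alpha)=\alpha$, and let
$\sqrt{\lambda(\alpha)}$ be its zero. Then
$v(\sqrt{\lambda(\alpha)}\,r,\alpha)$ solves \eqref{bvp} with
$\lambda=\lambda(\alpha)$. These solutions form the bifurcation curve,
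whose turning points are the local extrema of $\lambda(\alpha)$.

Kumagai~\cite{K} proved that, for $f$ supercritical in the
Trudinger--Moser sense, the regular solutions converge along subsequences
to singular ones as $\alpha\to\infty$. He also obtained infinitely many
turning points for analytic $f$. Naimen~\cite{N1,N2} proved oscillation
around the parameter of a singular solution with suitable asymptotics, by
analyzing an infinite sequence of bubbles. Kikuchi and Kumagai
\cite[Theorem 1.2]{KK} proved oscillation around the parameter of their
solution under (G1), (G2) and $q<2$. The next theorem contains their result.

\begin{theorem}\label{thm-bi}
Let $d=2$ and assume {\rm(G1)} with $1\le q<2$. Let $U_\infty$ be any radial
singular solution of \eqref{pde}, let $r_0$ be its zero, and put
$\lambda_\infty=r_0^2$. Then the bifurcation curve has infinitely many
turning points around $\lambda_\infty$. More precisely, there are
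$\alpha_1<\beta_1<\alpha_2<\beta_2<\cdots\to\infty$ such that
$\lambda(\alpha_k)=\lambda_\infty$ and the values $\lambda(\beta_k)$ are
alternately local maxima above $\lambda_\infty$ and local minima below
$\lambda_\infty$. Hence \eqref{bvp} with $\lambda=\lambda_\infty$ has
infinitely many solutions.
\end{theorem}

\begin{remark}[Outline of the proof of Theorem~\ref{thm-bi}]
As in Miyamoto~\cite{M15} and in \cite{KK}, we count the intersections of
$v(\cdot,\alpha)$ with $U_\infty$. In \cite{KK} this uses the expansion of
$U_\infty$, a trichotomy for the other singular solutions, the critical
Hardy inequality and the compactness theorem of \cite{K}. We replace the
first three by Proposition~\ref{prop-osc}: the linear equation for the
difference of \emph{any} two singular solutions is oscillatory. Its proof
is in the spirit of Hille's criterion~\cite{H}. We also prove the
compactness directly. Lemma~\ref{lem-AP} uses the energy function of
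Atkinson and Peletier~\cite{AP1,AP2}, and Lemma~\ref{lem-low} is a
shortened version of the argument in \cite[Section 3]{K}.
\end{remark}

Section~\ref{sec-pre} collects elementary facts about $g$ and the radial
equation. Theorem~\ref{thm-sing} is proved in Section~\ref{sec-sing}.
Sections~\ref{sec-osc} and~\ref{sec-bif}, which do not depend on
Section~\ref{sec-sing}, contain the proof of Theorem~\ref{thm-bi}. We use
without proof only textbook facts: existence, uniqueness and continuous
dependence for initial value problems (including the radial one at $r=0$),
the Arzel\`a--Ascoli theorem and Sturm's separation theorem.

\section{Preliminaries}\label{sec-pre}

Condition (G1) is assumed from now on.

\begin{lemma}\label{lem-g}
We have $q\ge1$, and there is $s_0>0$ such that $g,g',g''>0$ on
$[s_0,\infty)$. Moreover, $g'(s)\to\infty$ and $g(s)/(sg'(s))\to1-1/q$ as
$s\to\infty$.
\end{lemma}

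\begin{proof}
By the integral condition, $g$ is not $O(s)$, so it is not concave near
infinity. Since $g''$ eventually has the sign of $q$, we get $q>0$ and
$g''(s)>0$ for large $s$. Thus $g'$ is eventually increasing, and it tends
to $\infty$ because $g$ is not $O(s)$. Finally, $(g/g')'=1-H\to1-1/q$ gives
the last limit. This limit is nonnegative, so $q\ge1$.
\end{proof}

In particular, $f'=g'e^g$ increases to $\infty$ on $[s_0,\infty)$. Let $h$
be the inverse of $g|_{[s_0,\infty)}$. For large $t$ we define
\begin{equation}\label{coef}
\begin{gathered}
a(t):=-\frac{h''(t)}{h'(t)}=\frac{H(h(t))}{t},\qquad
\psi(t):=t-\log\big(4a(t)h'(t)\big),\\
A:=a+\frac{\psi''}{\psi'},\qquad
\delta:=\log\frac{a\,(\psi')^2}{A},\qquad M:=\frac{\psi'}{A}.
\end{gathered}
\end{equation}
Condition (G2) enters only through the following lemma.

\begin{lemma}\label{lem-coef}
Assume {\rm(G2)}. Then $\psi',A,\delta,M$ are well defined and $C^1$ for
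large $t$, and as $t\to\infty$,
\[
\psi'=1+O(t^{-1}),\quad tA\to\frac1q,\quad M'\to q,\quad
\delta=O(t^{-1}),\quad \delta'=O(t^{-2}).
\]
\end{lemma}

\begin{proof}
Let $D=t\,d/dt$. Let $\mathcal B_k$ be the set of $C^k$ functions $\varphi$
near infinity for which $\varphi,D\varphi,\dots,D^k\varphi$ are bounded.
This is an algebra. It contains $1/t$, and it contains $1/\varphi$ whenever
$\varphi\in\mathcal B_k$ has a positive limit.

Put $G_k=[(g/g')^kH^{(k)}]\circ h$ and $G=G_0$. By (G1) and (G2), the
functions $G_0,\dots,G_3$ are bounded and $G\to1/q$. Since
$Dh=(g/g')\circ h$ and $(g/g')'=1-H$, we have
\[
DG_k=G_{k+1}+k(1-G)G_k\qquad(k=0,1,2).
\]
Hence $G\in\mathcal B_3$. Also $DG\to0$, because $G$ converges and Taylor's
formula in the variable $\log t$ gives
$|DG(t)|\le\e^{-1}|G(e^\e t)-G(t)|+C\e$ for every $\e>0$.

From $a=G/t$ and $\psi'=1+a-a'/a$ we obtain
\begin{align*}
\psi'&=1+\frac bt,& b&:=1+G-\frac{DG}{G}\in\mathcal B_2,\\
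A&=\frac Gt\Big(1+\frac ct\Big),& c&:=\frac{Db-b}{G\psi'}\in\mathcal B_1 .
\end{align*}
Therefore
\[
\delta=2\log\Big(1+\frac bt\Big)-\log\Big(1+\frac ct\Big),\qquad
M=\frac tG\cdot\frac{1+b/t}{1+c/t}.
\]
The functions $b/t$ and $c/t$ are $O(t^{-1})$, their derivatives are
$O(t^{-2})$, and $(t/G)'=1/G-DG/G^2\to q$. All the assertions follow.
\end{proof}

With $\rho=-2\log r$ and $y(\rho)=u(r)$, the radial form of \eqref{pde} is
\begin{equation}\label{ode}
-y''=\tfrac14e^{-\rho}f(y).
\end{equation}
We call a solution of \eqref{ode} \emph{singular} if $y(\rho)\to\infty$ as
$\rho\to\infty$.

\begin{lemma}\label{lem-ode}
Every solution of \eqref{ode} extends to $\R$. A singular solution $y$ has
exactly one zero, and satisfies $y'>0$ on $\R$ and $y'(\rho)\to0$ as
$\rho\to\infty$.
\end{lemma}

\begin{proof}
A solution is concave, hence bounded above on bounded intervals. So $y''$
is bounded on such intervals, and $y$ is global. If $y$ is singular,
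concavity gives $y'>0$ and $y(\rho)\to-\infty$ as $\rho\to-\infty$, so $y$
has exactly one zero. If $y'$ had a positive limit at $\infty$, then
$g(y(\rho))/\rho\to\infty$ by Lemma~\ref{lem-g}. This would give
$y''\to-\infty$, contradicting $y'>0$.
\end{proof}

\section{Existence of a singular solution}\label{sec-sing}

In this section we assume (G2) as well. Theorem~\ref{thm-sing} will be read
off from the following statement.

\begin{proposition}\label{prop-ex}
There is a strictly increasing function $T$, with
$T(t)=\psi(t)+O(t^{-1})$ as $t\to\infty$, such that
$y_\infty:=h\circ T^{-1}$ solves \eqref{ode} for large $\rho$.
\end{proposition}

By Lemma~\ref{lem-coef} we can fix $t_0>0$ and $C>0$ such that
\begin{equation}\label{t0}
\psi'>0,\quad A>0,\quad M\ge1,\quad M'\ge0,\quad
\frac{(\delta')^2}{8A}\le\frac{C}{t^3}\qquad\text{on }[t_0,\infty).
\end{equation}

\subsection{Reduction to a Lotka--Volterra system}

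We look for the graph of $y$ in the parametric form $\rho=T(t)$, $y=h(t)$.
Since $T$ should be close to $\psi$, we take as unknowns the ratios
$e^\xi=T'/\psi'$ and $e^\eta=(a+T''/T')/(a+\psi''/\psi')$. This leads to
\begin{equation}\label{LV}
\begin{cases}
\xi'=A(e^\eta-1),\\
\eta'=-\psi'(e^\xi-1)+2A(e^\eta-1)+\delta',
\end{cases}
\end{equation}
which is a Lotka--Volterra system for $(e^\xi,e^\eta)$. We need only the
passage from \eqref{LV} back to \eqref{ode}.

\begin{lemma}\label{lem-LV}
Let $(\xi,\eta)$ solve \eqref{LV} on $[t_0,\infty)$, and put
$T:=\psi+\delta+2\xi-\eta$. Then $T'>0$, and $y=h\circ T^{-1}$ solves
\eqref{ode}.
\end{lemma}

\begin{proof}
By \eqref{LV} we have $T'=\psi'e^\xi>0$. Hence $T$ is $C^2$ and
$a+T''/T'=A+\xi'=Ae^\eta$. Differentiating $y(T(t))=h(t)$ twice, and then
using the definitions of $\delta$, $T$ and $\psi$, we find
\[
-y''(T)=\frac{h'}{(T')^2}\Big(a+\frac{T''}{T'}\Big)
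=\frac{Ah'}{(\psi')^2}\,e^{\eta-2\xi}
=ah'\,e^{\psi-T}=\tfrac14e^{t-T}.
\]
Since $e^t=f(h(t))=f(y(T))$, this is \eqref{ode}.
\end{proof}

\subsection{The Lyapunov function and the proof of
Theorem~\ref{thm-sing}}

\begin{proof}[Proof of Proposition~\ref{prop-ex}]
Let $\Phi(x)=e^x-1-x\ge0$. Along a solution of \eqref{LV}, put
\[
V:=M\,\Phi(\xi)+\Phi(\eta).
\]
Since $MA=\psi'$, the terms containing $(e^\xi-1)(e^\eta-1)$ cancel in
$V'$. Completing the square and using \eqref{t0}, we get
\begin{equation}\label{lyap}
V'=M'\Phi(\xi)+2A(e^\eta-1)^2+\delta'(e^\eta-1)
\ge-\frac{(\delta')^2}{8A}\ge-\frac{C}{t^3}.
\end{equation}
For each integer $n>t_0$, solve \eqref{LV} backward from
$\xi_n(n)=\eta_n(n)=0$. Integrating \eqref{lyap} over $[t,n]$ gives
\begin{equation}\label{bound}
\Phi(\xi_n(t))+\Phi(\eta_n(t))\le V(t)\le Ct^{-2}
\end{equation}
for $t\in[t_0,n]$, as long as the solution exists. Since $\Phi(x)\to\infty$
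as $|x|\to\infty$, the solution exists on all of $[t_0,n]$ and is bounded
independently of $n$. By \eqref{LV} and the Arzel\`a--Ascoli theorem, a
subsequence converges locally uniformly to a solution $(\xi,\eta)$ on
$[t_0,\infty)$ with $\Phi(\xi)+\Phi(\eta)\le Ct^{-2}$. As $\Phi(x)$ is
comparable to $x^2$ on bounded sets, $\xi$ and $\eta$ are $O(t^{-1})$. So
is $\delta$, and Lemma~\ref{lem-LV} provides the required $T$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-sing}]
The solution $y_\infty$ of Proposition~\ref{prop-ex} is singular, since
$T$ and $h$ tend to $\infty$. By Lemma~\ref{lem-ode},
$U_\infty(r):=y_\infty(-2\log r)$ is defined for all $r>0$ and has exactly
one zero.

Put $m(t)=t-\psi(t)$. Lemma~\ref{lem-coef} gives $m'(t)=O(t^{-1})$, and
hence $m(t)=O(\log t)$. For $t=g(y_\infty(\rho))$ we have
\[
\rho=T(t)=t-m(t)+O(t^{-1}).
\]
Thus $t/\rho\to1$ and $t-\rho=O(\log\rho)$. By the mean value theorem,
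$m(t)-m(\rho)=O(\rho^{-1}\log\rho)$. Consequently
\[
g(y_\infty(\rho))=\rho+m(\rho)+O\Big(\frac{\log\rho}{\rho}\Big).
\]
This is \eqref{asy}, because $g(h(\rho))=\rho$ and therefore
\[
m(\rho)=\log\frac{4H(h(\rho))}{\rho\,g'(h(\rho))}
=-2\log\rho+\log\Big[\frac g{g'}(h(\rho))\Big]+\log\big[4H(h(\rho))\big].
\qedhere
\]
\end{proof}

\section{An oscillation property of singular solutions}\label{sec-osc}

Let $y$ and $z$ be solutions of \eqref{ode}. Where both are positive, the
difference $y-z$ solves the linear equation
\begin{equation}\label{lin}
\phi''+P_{y,z}\,\phi=0,\qquad
P_{y,z}:=\tfrac14e^{-\rho}\int_0^1f'\big(\tau y+(1-\tau)z\big)\,d\tau .
\end{equation}
For $y=z$ this is the linearization of \eqref{ode}.

\begin{proposition}\label{prop-osc}
Let $y$ and $z$ be singular solutions of \eqref{ode}, possibly equal. Then
every solution of \eqref{lin} has arbitrarily large zeros.
\end{proposition}

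\begin{proof}
Otherwise \eqref{lin} has a solution $\phi>0$ on some half-line
$[R,\infty)$. By Sturm's separation theorem, $y-z$ either vanishes
identically or has at most one zero there. After increasing $R$ and
exchanging $y$ and $z$ if necessary, we have $y\ge z\ge s_0$ on
$[R,\infty)$. Since $f'$ increases on $[s_0,\infty)$,
\[
P_{y,z}\ge\tfrac14e^{-\rho}f'(z)=-g'(z)z''>0 .
\]
So $\phi$ is positive and concave, hence nondecreasing and $O(\rho)$. The
function $g'(z)$ is also nondecreasing, and $z'\to0$ by
Lemma~\ref{lem-ode}. Therefore, for $\rho\ge R$,
\[
\phi'(\rho)\ge\int_\rho^\infty P_{y,z}\,\phi
\ge\phi(\rho)\,g'(z(\rho))\int_\rho^\infty(-z'')
=\phi(\rho)\,g'(z(\rho))\,z'(\rho).
\]
This says that $f(z)/\phi$ is nonincreasing, so $f(z)=O(\rho)$. But then
\[
z'(\rho)=\tfrac14\int_\rho^\infty e^{-\sigma}f(z(\sigma))\,d\sigma
=O(\rho e^{-\rho}),
\]
and $z$ stays bounded as $\rho\to\infty$. This is a contradiction.
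\end{proof}

\section{Intersection numbers and proof of
Theorem~\ref{thm-bi}}\label{sec-bif}

In this section $q<2$. Let $y(\rho)=U_\infty(e^{-\rho/2})$ be the given
singular solution; its zero is $\rho_0=-\log\lambda_\infty$. Put
$y_\alpha(\rho)=v(e^{-\rho/2},\alpha)$. This solution of \eqref{ode}
satisfies
\[
y_\alpha(\rho)\to\alpha,\qquad
y_\alpha'(\rho)=\tfrac14\int_\rho^\infty e^{-\sigma}f(y_\alpha)\,d\sigma
=O(e^{-\rho})\qquad\text{as }\rho\to\infty .
\]
In particular $y_\alpha'>0$ and $y_\alpha<\alpha$. The functions $y_\alpha$
and $y'_\alpha$ are continuous in $(\alpha,\rho)$, so the zero
$-\log\lambda(\alpha)$ of $y_\alpha$ is continuous in $\alpha$.

\begin{proposition}\label{prop-Z}
The number $Z(\alpha)$ of zeros of $y-y_\alpha$ in $(\rho_0,\infty)$ tends
to $\infty$ as $\alpha\to\infty$.
\end{proposition}

The proof requires an upper and a lower bound for $y_\alpha$. Since $q<2$,
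Lemma~\ref{lem-g} allows us to fix $\theta\in(0,1)$ and enlarge $s_0$ so
that
\begin{equation}\label{super}
2g(s)\le\theta^2sg'(s)\qquad\text{for }s\ge s_0 .
\end{equation}

\begin{lemma}\label{lem-AP}
Wherever $y_\alpha\ge s_0$, we have $g'(y_\alpha)y_\alpha'\le2$ and
$f'(y_\alpha)\le2e^\rho$.
\end{lemma}

\begin{proof}
On the half-line where $y_\alpha\ge s_0$, the function
\[
E:=y_\alpha'-\tfrac12g'(y_\alpha)(y_\alpha')^2-\tfrac14e^{-\rho}f(y_\alpha)
\]
satisfies $E'=-\frac12g''(y_\alpha)(y_\alpha')^3\le0$ and tends to $0$ as
$\rho\to\infty$. Hence $E\ge0$, which gives the first inequality. The
second follows too, because the first two terms of $E$ add up to at most
$1/(2g'(y_\alpha))$.
\end{proof}

\begin{lemma}\label{lem-low}
If $\alpha>0$ and $\theta R>\max_{s\le s_0}g(s)$, then
\[
y_\alpha(R)\ge\min\{\alpha,\,(1-\theta)h(\theta R)\}-(1-\theta)^{-2}.
\]
\end{lemma}

\begin{proof}
Consider the intercept $I(\rho):=y_\alpha(\rho)-\rho y_\alpha'(\rho)$ of
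the tangent line. It satisfies $I'=\frac14\rho e^{g(y_\alpha)-\rho}$ and
$I(\infty)=\alpha$. Let $\sigma$ be the first $\rho\ge R$ at which
$g(y_\alpha(\rho))\ge\theta\rho$, with $\sigma=\infty$ if there is none.
Since $R>0$,
\[
y_\alpha(R)\ge I(R)\ge I(\sigma)-\int_0^\infty\rho e^{-(1-\theta)\rho}\,d\rho
=I(\sigma)-(1-\theta)^{-2}.
\]
This settles the case $\sigma=\infty$. If $\sigma<\infty$, then
$y_\alpha(\sigma)\ge h(\theta R)>s_0$ by the choice of $R$. At the point
$\sigma$, Lemma~\ref{lem-AP} and \eqref{super} give
\[
\sigma y_\alpha'\le\frac{2\sigma}{g'(y_\alpha)}
\le\frac{2g(y_\alpha)}{\theta g'(y_\alpha)}\le\theta y_\alpha .
\]
Hence $I(\sigma)\ge(1-\theta)y_\alpha(\sigma)\ge(1-\theta)h(\theta R)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop-Z}]
It suffices to show that any sequence $\gamma_n\to\infty$ has a subsequence
along which $Z(\gamma_n)\to\infty$. Write $z_n=y_{\gamma_n}$. By
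Lemma~\ref{lem-low} we can fix $R>\rho_0$ such that $z_n(R)\ge s_0$ for
large $n$. By Lemma~\ref{lem-AP}, the values $z_n(R)$ and $z_n'(R)$ are
then bounded. So along a subsequence $z_n$ converges locally uniformly to a
solution $z$ of \eqref{ode}. Lemma~\ref{lem-low} gives
$z(\rho)\ge(1-\theta)h(\theta\rho)-(1-\theta)^{-2}$ for large $\rho$, so
$z$ is singular.

Let $\phi_n$ and $\phi$ solve \eqref{lin} on $[R,\infty)$ with the
coefficients $P_{y,z_n}$ and $P_{y,z}$ respectively, both with value $0$
and derivative $1$ at $R$. The coefficients converge locally uniformly, and
hence $\phi_n\to\phi$ locally uniformly. By Proposition~\ref{prop-osc},
$\phi$ has infinitely many zeros, and it changes sign at each of them. Thus
the number of zeros of $\phi_n$ tends to $\infty$. Since $y-z_n$ solves the
same linear equation as $\phi_n$, Sturm's separation theorem gives
$Z(\gamma_n)\to\infty$.
\end{proof}

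\begin{proof}[Proof of Theorem~\ref{thm-bi}]
Let $w=y-y_\alpha$. By uniqueness for \eqref{ode}, $w$ and $w'$ never
vanish together. So we can write
\[
(w,w')=L(\sin\omega,\cos\omega),\qquad L>0,
\]
with $\omega$ continuous in $(\alpha,\rho)\in(0,\infty)\times\R$. On the
connected set $\{y(\rho)\ge\alpha\}$ we have $w>0$, and we normalize
$\omega$ to lie in $(0,\pi)$ there. At each zero of $w$ we have
$\partial_\rho\omega=1$, so $\omega(\alpha,\cdot)$ crosses the multiples of
$\pi$ only upward. Hence, by Proposition~\ref{prop-Z},
\[
\omega(\alpha,\rho_0)<\pi-\pi Z(\alpha)\to-\infty
\qquad\text{as }\alpha\to\infty .
\]
Since $y_\alpha$ is increasing and vanishes at $-\log\lambda(\alpha)$, the
number $\lambda(\alpha)-\lambda_\infty$ has the same sign as
$y_\alpha(\rho_0)=-L\sin\omega(\alpha,\rho_0)$.

For large $k$, let $\alpha_k$ be the first $\alpha\ge1$ with
$\omega(\alpha,\rho_0)=-k\pi$. Then $\alpha_k$ increases to $\infty$ and
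$\lambda(\alpha_k)=\lambda_\infty$. Somewhere in $(\alpha_k,\alpha_{k+1})$
we have $\omega(\alpha,\rho_0)=-(k+\frac12)\pi$, and there
$(-1)^k(\lambda-\lambda_\infty)>0$. Therefore the maximum of
$(-1)^k(\lambda-\lambda_\infty)$ over $[\alpha_k,\alpha_{k+1}]$ is positive
and is attained at an interior point $\beta_k$. After renumbering, these
are the required sequences.
\end{proof}

\end{document}
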